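\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\begin{document}
\title{Thickness and density wings of self-avoiding random copolymers at a selective interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rigorously a self-avoiding random AB-copolymer at an interface of selectivity $\chi$. On $\Z^d$, for every $d\ge2$ and every $\chi>0$, we prove that the monomer density stays confined as the chain length grows and that its far wings are exponential. Their decay length is exactly the correlation length of the pure self-avoiding walk, at a fugacity fixed by the disorder. In three dimensions the exponent of the decay length must therefore be $2\nu$, where $\nu$ is the Flory exponent, provided both exponents exist. For $d\ge5$ ($\nu=1/2$) and, using recent estimates for the pure walk, on the honeycomb lattice ($\nu=3/4$), we prove the blob law. Both the decay length and the distance from the interface of all but a vanishing fraction of the monomers are $\chi^{-2\nu+o(1)}$.
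\end{abstract}

A chain made of two kinds of monomers can bind to the boundary between two immiscible liquids, which is why copolymers serve as surfactants and compatibilizers. For a random sequence the binding comes from local fluctuations of the composition, as Garel \emph{et al.}~\cite{Garel} explained for ideal chains. In the picture of Sommer and Daoud~\cite{SD} the chain splits into blobs of about $\chi^{-2}$ monomers, so that the adsorbed layer has thickness $\chi^{-2\nu}$. Peng, Sommer and Blumen~\cite{PSB} tested this by simulating three-dimensional excluded-volume chains of up to 128 monomers. They measured the exponent $1.11\pm0.10$, against $2\nu\approx1.18$, and saw nearly exponential wings in the density.

As far as we know, theorems on the conformations have been restricted to directed or ideal chains, whose excursions do not interact~\cite{Sinai,AZ,Biskup,GT}. The rigorous work on self-avoiding chains concerns the free energy and the phase diagram. Maritan, Riva and Trovato~\cite{MRT} bounded the free energy under an assumption on the number of certain walks, and Refs.~\cite{MCW,MW} extended their analysis.

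In this paper we prove conformational results with the excluded volume fully present. Theorem~1 bounds the thickness in every dimension, Theorem~2 gives the exponent $2\nu$, and Theorem~3 determines the wings. The main obstacle is that the usual way of joining self-avoiding chains costs a free energy of order $\sqrt n$ per $n$ monomers, whereas a blob gains only $\chi\sqrt n$. We overcome it by unfolding only the wide turns of the chain and by making the joins outside the adsorbed layer.

\medskip
We work on the hypercubic lattice $\Z^{d-1}\times(\Z+\frac12)$, called $\Z^d$ for short, or on the honeycomb lattice. The first coordinate is $x$, the last one is the height $z$, and the interface is $z=0$. The honeycomb lattice is drawn as a brick wall on $\Z\times(\Z+\frac12)$. It has all horizontal bonds, and the bond from $(x,a-\frac12)$ to $(x,a+\frac12)$ when $x+a$ is even. Both lattices are bipartite. For integer $a$, the reflection $x\to2a-x$ preserves the two sublattices and $z\to2a-z$ exchanges them. A \emph{walk} is a sequence of distinct sites (monomers) joined by bonds. We write $q$ for the coordination number, $c_n$ for the number of $n$-monomer walks from a given site, and $\mu=\lim c_n^{1/n}$. One has $c_n\ge\mu^{n-1}$.

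A \emph{chain} on an interval $I$ of integer labels is a walk $(w_i)_{i\in I}$, taken up to translations parallel to the interface, with the even labels on a fixed sublattice. On $\Z^d$ this parity rule is no restriction. On the honeycomb lattice the opposite rule amounts to exchanging both the solvents and the monomer types. A monomer is \emph{at the interface} if $|z_i|=\frac12$, and a chain with such a monomer is \emph{attached}.

The types $\omega_i=\pm1$ are independent and symmetric, with average $\E$. A monomer in the wrong solvent costs $\chi k_BT$. Up to a constant factor a chain thus has weight
\begin{equation}
W(w)=\mu^{-|I|}\exp\Big(\frac\chi2\sum_{i\in I}\omega_i\sigma_i\Big),\qquad \sigma_i=\operatorname{sign}z_i .
\end{equation}
Let $Z_I$ be the total weight of the attached chains, $Z_N=Z_{[1,N]}$, and $\langle\cdot\rangle$ the corresponding thermal average. Probabilities refer to $\E\langle\cdot\rangle$. The monomer density is $\rho_N(z)=N^{-1}\E\langle\#\{i:z_i=z\}\rangle$. We abbreviate $\Omega_I=\frac\chi2\sum_{i\in I}\omega_i$. Unless stated otherwise, the positive constants $c,C$ depend only on the lattice and on an arbitrary upper bound $\chi_0$ for $\chi$.

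\medskip
Our results are expressed through the correlation length of the pure walk, whose standard properties we recall~\cite[Sec.~4.1]{MS}. For $u=x$ or $z$, a $u$-layer consists of the sites with one value of $u$. A \emph{$u$-bridge} is a walk that starts in its lowest $u$-layer, at a site with a bond to the layer below, and ends in its highest one, at a site with a bond to the layer above. Give an $n$-monomer walk the $\eps$-weight $(e^{-\eps}/\mu)^n$. Let $\Gamma(\eps)$ be the $\eps$-weight of all walks from a site, including the empty walk. Let $B^u_T(\eps)$ be that of the $u$-bridges from an admissible site which occupy $T$ layers.

Bridges can be joined, so $B^u_{T+T'}\ge B^u_TB^u_{T'}$, and $m_u(\eps)=-\lim T^{-1}\ln B^u_T(\eps)$ exists. Conversely, cut a bridge with $jT$ layers where it first enters the layers $T+1,2T+1,\dots$. Each part is some walk followed by a bridge with $T$ layers, so $B^u_{jT}\le(\Gamma B^u_T)^j$. Hence
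\begin{equation}\label{mass}
\Gamma^{-1}e^{-m_uT}\le B^u_T\le e^{-m_uT}.
\end{equation}
A walk meeting at least $T+2$ layers contains an ascending or descending bridge with $T$ layers. Therefore
\begin{equation}\label{wide}
\text{the $\eps$-weight of such walks is at most }2\Gamma^2e^{-m_uT}.
\end{equation}
Thus $m_u$ is the convergence threshold in $s$ of the $\eps$-weighted sum of $e^{s\Delta u}$, where $\Delta u$ is the end-to-end displacement. The correlation length is $\xi(\eps)=1/m_z(\eps)$.

The function $m_u$ is increasing and concave, and it is nonnegative since $B^u_T\le\Gamma$. A bridge with $T$ layers has at least $T$ monomers, and there is one with at most $2T$. It follows that
\begin{equation}\label{mprop}
\eps\le m_u(\eps)\le2(\eps+\ln\mu),\qquad m_u(s\eps)\ge s\,m_u(\eps)\ \ (0<s\le1),\qquad B^u_T(0)\le1 .
\end{equation}

Some of our statements use the property that, for some $\nu>0$ and as $\eps\to0$,
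\begin{equation}\label{nu}
m_x(\eps)=\eps^{\nu+o(1)},\qquad m_z(\eps)=\eps^{\nu+o(1)},\qquad \ln\Gamma(\eps)\le\eps^{-o(1)} .
\end{equation}
It holds whenever the usual exponents $\nu$ and $\gamma$ exist, and it is known in two cases.

(A) For $d\ge5$, Hara and Slade~\cite{HS} proved that $c_n/\mu^n$ and $\sqrt\eps\,\xi(\eps)$ have positive finite limits. They also proved that the uniform $n$-step walk, rescaled by $\sqrt n$, converges in law to Brownian motion.

(B) For the honeycomb lattice we use three statements from recent preprints. The convergence threshold above is $\eps^{3/4+o(1)}$ in every direction~\cite{OA2}. The critical weight of all walks from a site in a box is polynomially bounded in its side, so that $c_n\le Cn^C\mu^n$~\cite[Sec.~3]{OA1}. Finally, for any $\delta,k>0$, all but a fraction $O(n^{-k})$ of the $n$-step walks have diameter at most $n^{3/4+\delta}$ and have at most $n^\delta s^{4/3}$ monomers in every disc of radius $s\in[1,n]$ centred on the walk~\cite[Theorem~1.1]{OA1}.

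\medskip
We need two geometric constructions. The first is the unfolding of Hammersley and Welsh~\cite{HW}, stopped early. Fix an integer $D\ge0$. As long as $x_{\rm last}<\max x-D$, take the last monomer at the maximum of $x$ and reflect everything after it in the plane $x=\max x$. The walk stays self-avoiding and keeps all its heights. The maximum grows by strictly decreasing integers larger than $D$, and the set of these increments allows one to undo the procedure. Then treat the other end in the same way, using the minimum. The result is \emph{$D$-straight}, meaning that
\[
x_{\rm first}-D\le x_i\le x_{\rm last}+D\quad\text{for all }i .
\]
The width never decreases, so each of the two sets of increments has sum at most $X=\Delta x+2D$, with $\Delta x$ measured on the result. For any $h>0$ there are at most $e^{hX}\prod_{a>D}(1+e^{-ha})$ such sets. A $D$-straight walk therefore has at most
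\begin{equation}\label{unfold}
\exp\big(2h\Delta x+4hD+2e^{-hD}/h\big)
\end{equation}
preimages. Complete unfolding, $D=0$, produces $x$-bridges. With $h=n^{-1/2}$ its multiplicity on $n$-monomer walks is at most $e^{4\sqrt n}$. The number $b_n$ of $n$-monomer $x$-bridges is supermultiplicative, so $e^{-4\sqrt n}c_n\le b_n\le\mu^n$.

The second construction is borrowed from the counting of polygons~\cite[Sec.~3.2]{MS}. Let $\B$ be a set of $x$-bridges from one site, all with the same odd number $k$ of monomers and the same $\Delta z$. Join $2p$ of them by bonds along $+x$, turning every second one upside down. Since $k$ is odd, this respects the honeycomb lattice. Repeat the result periodically, which gives an infinite walk of bounded height. Choose a lowest monomer whose site has a downward bond. One exists on the honeycomb lattice too, because the walk uses two adjacent sites of its lowest layer. Keep the $2pk+1$ monomers from this one to its next copy. We obtain at least
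\begin{equation}\label{loops}
|\B|^{2p}/(2pk)
\end{equation}
different \emph{loops}, that is, walks whose two ends lie in their lowest $z$-layer at sites with downward bonds. If every member of $\B$ occupies $T$ layers in $x$, these loops have $\Delta x=2pT$ and stay in $x_{\rm first}-T<x<x_{\rm last}+T$.

\medskip
With these tools we can cut and join copolymers. Cut an attached chain into pieces on adjacent intervals $I$ and $J$. If one piece is not attached, move it towards the interface until it is, which does not change its weight. Recording the cut bond and which piece was left in place gives $Z_{I\cup J}\le2qZ_IZ_J$.

For the converse, call a chain a \emph{strand} if it is an $x$-bridge with both ends at height $\frac12$. Let $S_I$ be the total weight of the strands, and set $S_\emptyset=Z_\emptyset=1$. Joining strands gives $S_{I\cup J}\ge S_IS_J$. We claim that for every sequence $\omega$
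\begin{equation}\label{glue}
S_I\le Z_I\le e^{C\sqrt{|I|}}S_I .
\end{equation}

Only the second inequality needs proof, and we begin with substitutes for the dangling ends. For any interval $J$ and either solvent, at least $\mu^{|J|}e^{-C\sqrt{|J|}}$ chains on $J$ are $x$-bridges in that solvent with both ends at the interface. For $|J|\le3$ a straight chain suffices. Otherwise take the largest odd $k$ with $2k+1<|J|$ and a most frequent $\Delta z$, so that $|\B|\ge b_k/2k$. Unfold the loops with $p=1$ completely, invert them for the lower solvent, and add at most four monomers along $x$ to fix the length and the parity. Note also that from a site at the interface one can reach either height $\pm\frac12$ in exactly three steps, the first along $+x$ and none along $-x$.

Short intervals $I$ are trivial. Otherwise remove three labels from each end of $I$ to get $I'$, so that $Z_I\le CZ_{I'}$. Consider the chains on $I'$ whose first and last monomers at the interface are $a$ and $b$. Each dangling end lies in one solvent, and if it has $j$ monomers it has at most $c_{j+1}\le\mu^je^{C\sqrt j}$ conformations. Replace the ends by the substitutes, unfold the part from $a$ to $b$, and join the three pieces along $x$. The six spare monomers bring both ends to height $\frac12$. No $\sigma_i$ with $i\in I'$ has changed, so these chains weigh at most $e^{C\sqrt{|I|}}S_I$. Summing over $a$ and $b$ proves Eq.~(\ref{glue}). In particular
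\begin{equation}\label{add}
|\ln Z_{I\cup J}-\ln Z_I-\ln Z_J|\le C\sqrt{|I|+|J|}.
\end{equation}

If a sequence satisfies $|u_{n+k}-u_n-u_k|\le C\sqrt{n+k}$, then $u_n/n$ converges~\cite{dBE}. Comparing $n$ with $2n,4n,\dots$ shows that $u_n$ is linear up to $O(\sqrt n)$. Even shifts of $I$ do not affect disorder averages, and a shift by one is controlled by Eq.~(\ref{add}). Hence there are numbers $F(\chi)$ and $\kappa(\chi)$ with
\begin{equation}\label{Fk}
\E\ln Z_I=F|I|+O(\sqrt{|I|}),\qquad
\ln\E\big[e^{\pm\Omega_I}/Z_I\big]=-\kappa|I|+O(\sqrt{|I|}).
\end{equation}
The two signs are related by reflection in the interface. Here $F$ is the adsorption free energy. The rate $\kappa$ is the analogue of the one governing long excursions of directed chains~\cite{AZ,GT}.

Every walk can be placed just above the interface, so $Z_I\ge e^{\Omega_I}/\mu$. There are at most $2Nc_N$ attached chains, each of mean weight at most $\mu^{-N}e^{\chi^2N/8}$. Thus $0\le F\le\chi^2/8$.

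We shall also use McDiarmid's inequality~\cite{McD}. If flipping one of $\omega_1,\dots,\omega_N$ changes $X$ by at most $a$, then for $t>0$
\begin{equation}\label{conc}
\mathbb P\big(\pm(X-\E X)\ge t\big)\le\exp\big(-2t^2/(a^2N)\big).
\end{equation}
For the logarithm of any sum of weights one may take $a=\chi$.

\medskip
We first determine the free energy at small $\chi$, and with it the asymmetry $M=N^{-1}\E\langle\sum\omega_i\sigma_i\rangle$ between the favourable and unfavourable solvents. As in Refs.~\cite{BdH,MRT}, we let each block of the chain choose between two options.

Let $n\ge3$ be odd. Take a set $\B$ of at least $b_n/2n$ $x$-bridges with $n$ monomers and equal $\Delta z$, starting on the even sublattice. Joining one member to the inverted copy of another gives $|\B|^2$ bridges with $\Delta z=0$. Place such a bridge on the labels $4,\dots,2n+3$ with its ends at height $\frac12$. Alternatively, place its mirror image in the interface on the labels $5,\dots,2n+4$. Complete these by a fixed rule to strands $w$ and $w'$ on $[1,2n+8]$.

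For $5\le i\le2n+3$ we have $\sigma_i(w')=-\sigma_{i-1}(w)$. Two consecutive bonds cannot both cross the interface, so the signs of $w$ and $w'$ differ at $n-1$ labels or more. A sum of $k$ random signs has mean modulus at least $\sqrt{k/3}$. Therefore
\[
\E\ln\max\{W(w),W(w')\}\ge\tfrac\chi2\sqrt{(n-1)/3}-(2n+8)\ln\mu .
\]
The sum of these maxima over the $|\B|^2$ bridges is at most $2S_{[1,2n+8]}$. Superadditivity gives $\E\ln S_{[1,2n+8]}\le(2n+8)F$. By Jensen's inequality, and by $b_{n+1}\ge b_n$ for even $n$, we get for all $n\ge2$
\begin{equation}\label{Flow}
(2n+10)F\ge\chi\sqrt n/5-2\ln(\mu^n/b_n)-C\ln n .
\end{equation}

On $\Z^d$, Kesten's relation $\sum b_n\mu^{-n}=\infty$~\cite{Kesten,MS} provides infinitely many $n$ with $b_n\ge\mu^n/n^2$. Hence $F>0$ for every $\chi>0$. Taking $\chi$ to be a large multiple of $\ln n/\sqrt n$ gives
\begin{equation}\label{Fseq}
F\ge c\chi^2/\ln(1/\chi)\quad\text{along a sequence }\chi\to0 .
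\end{equation}

Now suppose that Eq.~(\ref{nu}) holds. Fix a small $\delta>0$ and put $T=\lceil1/m_x(\eps)\rceil$. By Eq.~(\ref{mass}), $B^x_T(\eps)\ge\exp(-\eps^{-o(1)})$. Bridges shorter than $\eps^{-1+\delta}$ contribute at most $eB^x_T(\eps^{1-\delta})\le\exp(-\eps^{-\delta\nu+o(1)})$. Those longer than $\eps^{-1-\delta}$ contribute at most $\exp(-\eps^{-\delta})$, by Eq.~(\ref{mprop}). So some $n$ between these two lengths has $b_n\ge\mu^n\exp(-\eps^{-o(1)})$. Equation~(\ref{Flow}) again gives $F>0$ for all $\chi>0$. Choosing $\eps^{1-2\delta}=\chi^2$ makes $\chi\sqrt n\ge\eps^{-\delta/2}$, so that $F\ge c\chi\eps^{(1+\delta)/2}$ for small $\chi$. Since $\delta$ is arbitrary,
\begin{equation}\label{Fexp}
F=\chi^{2+o(1)} .
\end{equation}
By convexity, every limit point of $M$ as $N\to\infty$ lies between $2F(\chi)/\chi$ and $2F(2\chi)/\chi$. Thus $M=\chi^{1+o(1)}$, in agreement with the linear growth seen in Ref.~\cite{PSB}.

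Since $F>0$ on all our lattices, Eq.~(\ref{conc}) shows that $Z_N\ge1$ with probability tending to one. A set of chains whose mean total weight tends to zero therefore has vanishing probability.

\medskip
Our next subject is the thickness of the layer. For $0<\theta\le1/8$ put
\[
\Lambda=1+\ln\Gamma(\theta\chi^2).
\]
From $c_n\ge\mu^{n-1}$ one gets $\ln(2+1/(\theta\chi^2))\le C\Lambda$, which we use to absorb logarithms.

\noindent\textbf{Theorem 1.} \emph{On $\Z^d$, $d\ge2$, and on the honeycomb lattice, there is a height $H\le C\theta^{-2}\Lambda\,\xi(\chi^2)$ with the following property. With probability tending to one as $N\to\infty$, the fraction of monomers with $|z|>H$ is at most $C\theta\chi^2/F$.}

Letting $\theta\to0$ shows that $\sup_N\sum_{|z|>H}\rho_N(z)\to0$ as $H\to\infty$, for every $\chi>0$.

The proof rests on a joining estimate whose cost does not depend on the heights involved. Fix heights $y\le y'$ with $y\le\frac12$ and $y'\ge-\frac12$. Let $Y_I$ be the weight of the chains on $I$ that are $z$-bridges from $y$ to $y'$, or else of those that are such bridges run backwards. Whenever this class is nonempty, we claim that
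\begin{equation}\label{key}
\E\ln Y_I\le(F+2\theta\chi^2)|I|+C\Lambda/\theta .
\end{equation}

To prove this, set $m=m_x(\chi^2)$, $h=\theta m/4$ and $D=\lceil h^{-1}\ln(2+1/h)\rceil$. Then $e^{-hD}\le h$, and Eq.~(\ref{mprop}) gives $hD\le C\Lambda$ and $mD\le C\Lambda/\theta$. Unfolding preserves the class and the weights. By Eq.~(\ref{unfold}),
\begin{equation}\label{Yhat}
Y_I\le e^{C\Lambda}\widehat Y,\qquad \widehat Y=\sum W(w)\,e^{2h\Delta x},
\end{equation}
where the sum runs over the $D$-straight members of the class. The multiplicity of the unfolding has thus become a weak force along the interface.

This force changes the free energy only slightly. Let $Z_N(f)$ be $Z_N$ with the extra factor $e^{f\Delta x}$ in each term. By Eq.~(\ref{wide}), $\E Z_N(m/2)=O(Ne^{9\chi^2N/8})$ at fixed $\chi$. H\"older's inequality gives $Z_N(2h)\le Z_N^{1-\theta}Z_N(m/2)^\theta$. Hence
\begin{equation}\label{force}
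\limsup_{N\to\infty}N^{-1}\E\ln Z_N(2h)\le F+2\theta\chi^2\le\chi^2/2 .
\end{equation}

We next make links. By Eq.~(\ref{mass}), $B^x_D(\chi^2)\ge e^{-C\Lambda/\theta}$. Sort these bridges by their length $k$ and by $\Delta z$. Since $\sum_k2ke^{-\chi^2k/2}\le C\chi^{-4}$, one class $\B$ satisfies
\[
|\B|\,\mu^{-k}e^{-\chi^2k/2}\ge e^{-C\Lambda/\theta}.
\]
After adding one monomer if necessary, $k$ is odd and the bridges occupy $T\in\{D,D+1\}$ layers. As $|\B|\le\mu^k$, the same inequality gives $\ln k\le C\Lambda$. Equation~(\ref{loops}) with $p=2$ now yields $L$ loops of $l=4k+1$ monomers, with $\Delta x=4T$ and
\begin{equation}\label{link}
L\mu^{-l}e^{-\chi^2l/2}\ge e^{-C\Lambda/\theta}.
\end{equation}

Build a chain $P_1K_1P_2K_2\cdots P_jK_j$ as follows. The $P_i$ are $D$-straight bridges of length $|I|$ which alternately ascend from $y$ to $y'$ and descend again. Time reversal combined with a reflection in $x$ exchanges these two classes and preserves $\Delta x$, so each has a partition sum distributed as $\widehat Y$. After an ascending piece, $K_i$ is one of our loops with its ends at height $y'+1$. After a descending piece it is an inverted loop with its ends at height $y-1$. All joins are vertical bonds, which exist by the definitions of bridges and loops.

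This chain is self-avoiding. The bridges, the upper loops and the lower loops occupy disjoint ranges of height. Let $s_i$ and $e_i$ be the first and last $x$-coordinates of $P_i$, so that $e_i\ge s_i-D$ and $s_{i+1}=e_i+4T$. The piece $P_i$ lies in $[s_i-D,e_i+D]$, and these intervals are disjoint. The loop $K_i$ lies in $(e_i-T,s_{i+1}+T)$. Since
\[
e_{i+2}\ge s_{i+1}+4T-2D\ge s_{i+1}+2T,
\]
loops on the same side are disjoint as well.

The chain is attached. Each loop lies in one solvent, so its energy has mean zero, and it has $\Delta x>0$. For $N=j(|I|+l)$ we obtain
\[
\E\ln Z_N(2h)\ge j\big[\E\ln\widehat Y+\ln(L\mu^{-l})\big].
\]
Letting $j\to\infty$ and using Eqs.~(\ref{Yhat})--(\ref{link}) proves Eq.~(\ref{key}).

We can now prove Theorem~1. Write $\xi=\xi(\chi^2)$ and take $H=\lceil C_1\theta^{-2}\Lambda\xi\rceil$ with $C_1$ large. A \emph{visit} is a maximal interval of monomers with $|z|<H$ that contains a monomer at the interface. It is \emph{inner} if it contains neither end of the chain. The complementary intervals are \emph{gaps}. Each gap lies in one solvent, and every monomer with $|z|>H$ lies in a gap. It suffices to bound the total length $g$ of the gaps.

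First, inner visits are few, because each meets at least $H$ layers. By Eq.~(\ref{wide}), with $\Gamma=\Gamma(\chi^2)$, the chains with $k$ inner visits have mean weight at most
\[
2Ne^{9\chi^2N/8}\,\Gamma\big(2q^2\Gamma^3e^{-(H-2)/\xi}\big)^k
\le2N\Gamma\,e^{9\chi^2N/8-kH/(2\xi)} .
\]
For $C_1$ large, the sum over $k>K=\theta^2\chi^2N/\Lambda$ tends to zero. We may thus assume $k\le K$.

An inner visit enters and leaves the slab $|z|<H$ by vertical bonds. If it uses opposite faces, it is an ascending or descending $z$-bridge. If it uses the upper face twice, split it at the first of its lowest monomers whose site has a downward bond. This gives two attached bridges that share one monomer. The lower face is treated in the same way.

The \emph{pattern} of a chain lists the endpoints of its visits, the solvents of its gaps, the faces used, and the labels and heights of the splitting monomers. It involves at most $3K+2$ labels and $K$ heights. Both $\ln(e+N/K)$ and $\ln H$ are at most $C\Lambda$. For large $N$ the number of patterns is therefore at most
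\begin{equation}\label{patterns}
e^{CK\Lambda}=e^{C\theta^2\chi^2N}.
\end{equation}

Drop the avoidance between different pieces. The chains with a given pattern then weigh at most
\[
X=C^{k+1}\prod_{\text{end visits}}Z_I\ \prod_{\text{bridges}}Y_I\ \prod_{\text{gaps}}c_{|J|}\,\mu^{-|J|}e^{\pm\Omega_J}.
\]
For a gap we use $c_{|J|}\mu^{-|J|}\le\exp(\Lambda+\theta\chi^2|J|)$. Together with Eqs.~(\ref{Fk}) and (\ref{key}) this gives, for large $N$,
\begin{align*}
\E\ln X&\le F(N-g)+2\theta\chi^2N+CK\Lambda/\theta+C\sqrt N\\
&\le F(N-g)+C\theta\chi^2N .
\end{align*}
Each $\omega_i$ occurs in at most two factors of $X$. By Eq.~(\ref{conc}), $\ln X$ exceeds its mean by $A\theta\chi^2N$ with probability at most $\exp(-A^2\theta^2\chi^2N/2)$. For a large constant $A$, Eq.~(\ref{patterns}) shows that with probability tending to one this happens for no pattern. Likewise $\ln Z_N\ge FN-\theta\chi^2N$ with probability tending to one. On these events, summing over the patterns, the thermal probability that $g\ge g_0$ is at most $\exp(-Fg_0+C\theta\chi^2N)$. Choosing $g_0=2C\theta\chi^2N/F$ completes the proof.

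\medskip
Where the exponents of the pure walk are known, the bound of Theorem~1 has the correct exponent.

\noindent\textbf{Theorem 2.} \emph{Consider the honeycomb lattice with $\nu=3/4$, or $\Z^d$, $d\ge5$, with $\nu=1/2$. Let $\delta,\eta>0$ and let $\chi$ be sufficiently small. With probability tending to one as $N\to\infty$:}
\begin{itemize}
\item[(i)] \emph{at most $\eta N$ monomers have $|z|>\chi^{-2\nu-\delta}$;}
\item[(ii)] \emph{no horizontal slab of thickness $\chi^{-2\nu+\delta}$ holds more than $\eta N$ monomers.}
\end{itemize}
\emph{Statement (i) holds in every dimension in which Eq.~(\ref{nu}) does.}

For (i), take $\theta=\chi^{\delta/4}$ in Theorem~1. Equations~(\ref{nu}) and (\ref{Fexp}) give $H\le\chi^{-2\nu-\delta/2+o(1)}$, and the exceptional fraction is at most $\chi^{\delta/4+o(1)}$.

For (ii) we may assume $\delta<1$. Put $n=\lceil\chi^{-2}\rceil$ and $r=n^{\nu-\delta/2}$. Call an $n$-monomer walk \emph{flat} if some horizontal slab of thickness $r$ holds at least $\eta n/3$ of its monomers. Let $p_n$ be the fraction of walks that are flat. We claim that
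\begin{equation}\label{flat}
p_n^{\eta/3}\,c_n\mu^{-n}\to0 .
\end{equation}
In case (A), $c_n\mu^{-n}$ is bounded. Moreover $p_n\to0$, because $r/\sqrt n\to0$ and the occupation measure of one-dimensional Brownian motion has no atoms. In case (B), apply the quoted estimate with $\delta/24$ in place of $\delta$. For a nonexceptional walk, the part inside a slab is covered by $Cn^{3/4+\delta/24}/r$ discs of radius $Cr$ centred on the walk. This part has at most $Cn^{3/4+\delta/12}r^{1/3}=Cn^{1-\delta/12}$ monomers, so the walk is not flat. Thus $p_n$ decays faster than every power, while $c_n\mu^{-n}$ grows at most polynomially.

Now cut the chain into $j=\lfloor N/n\rfloor$ blocks and a remainder. If a slab of thickness $r$ holds more than $\eta N$ monomers and $N$ is large, at least $\eta j/3$ blocks are flat. There are at most $2^j$ choices for these blocks. At fixed $n$, the mean weight of such chains is at most a constant times
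\[
N\big(2q\,e^{\chi^2n/8}\,c_n\mu^{-n}p_n^{\eta/3}\big)^j .
\]
By Eq.~(\ref{flat}) the bracket is less than one for small $\chi$. This proves Theorem~2.

To compare with the simulations, fix $0<\eta\le\frac12$. Let $R_{gz}^{(\eta)}$ be the smallest perpendicular radius of gyration of a set of at least $(1-\eta)N$ monomers. Statement (i) bounds it from above, and statement (ii), used with $\eta=\frac14$, bounds it from below. So, in probability as $N\to\infty$ and then $\chi\to0$,
\begin{equation}
R_{gz}^{(\eta)}=\chi^{-2\nu+o(1)} .
\end{equation}
This is the branch $f(y)\sim y^{-2\nu}$ of the scaling form $R_{gz}=N^\nu f(\sqrt N\chi)$ of Ref.~\cite{PSB}. The lower bound also holds for $R_{gz}$ itself. Moreover, the mean of $\rho_N$ over $|z|\le\chi^{-2\nu-\delta}$ is of order $\chi^{2\nu+\delta}$ for every $\delta>0$. This is a coarse-grained form of the law $\chi^{2\nu}$ for the density at the interface.

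\medskip
Our last result concerns the wings of the density, where an exact identity holds in every dimension.

\noindent\textbf{Theorem 3.} \emph{On $\Z^d$, $d\ge2$, and on the honeycomb lattice, $\kappa>0$ for every $\chi>0$. Put $\ell=\xi(\kappa)$. For all large $N$ and all layers with $|z|\le\kappa\ell N/2$,}
\begin{equation}\label{wings}
\rho_N(z)=\exp\big(-|z|/\ell+O(\sqrt N)\big),
\end{equation}
\emph{where the implied constant depends only on the lattice and on $\chi$. Furthermore}
\begin{equation}\label{ell}
\xi(\chi^2)\le\ell\le8(\chi^2/F)^2\,\xi(\chi^2).
\end{equation}

Equation~(\ref{wings}) thus fixes the decay rate throughout the range $\sqrt N\ll|z|\le\kappa\ell N/2$.

We bound $\kappa$ by concentration, as in the directed case~\cite{GT}. Jensen's inequality gives $\kappa\le F$. The variable $X=\ln Z_N-\Omega_{[1,N]}$ is at least $-\ln\mu$, has mean $FN+o(N)$, and changes by at most $2\chi$ under a flip. By Eq.~(\ref{conc}),
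\[
\E e^{-X}\le e^{-FN/2}+\mu\,e^{-F^2N/(8\chi^2)+o(N)} .
\]
Since $F\le\chi^2/8$, we get $F^2/(8\chi^2)\le\kappa\le\chi^2$. Equation~(\ref{ell}) now follows from Eq.~(\ref{mprop}).

In the proof of Eq.~(\ref{wings}) constants may depend on $\chi$. The two solvents are treated alike, so let $z=T-\frac12>0$.

For the upper bound, suppose that some monomer is at height $z$. Let $I$ be the maximal interval around it with positive heights, and let $I_-$ and $I_+$ be the labels before and after $I$. The pieces on $I_\pm$ are empty or attached. The piece on $I$ has lowest height $\frac12$, so it meets at least $T$ layers. Let $v_{n,T}$ count the $n$-monomer walks from a site that meet at least $T$ layers. For given $I$, these chains weigh at most
\[
q^2Z_{I_-}Z_{I_+}\,e^{\Omega_I}\,v_{|I|,T}\,\mu^{-|I|}.
\]
By Eq.~(\ref{add}), $Z_N\ge e^{-C\sqrt N}Z_{I_-}Z_IZ_{I_+}$. Divide, average with Eq.~(\ref{Fk}), and sum over $I$. Equation~(\ref{wide}) then gives
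\[
\rho_N(z)\le Ne^{C\sqrt N}\sum_nv_{n,T}\,\mu^{-n}e^{-\kappa n}\le e^{C\sqrt N}e^{-T/\ell}.
\]

For the lower bound, let $\beta_{n,T}$ count the $z$-bridges with $n$ monomers and $T$ layers. By Eq.~(\ref{mass}),
\[
\sum_n\beta_{n,T}\,\mu^{-n}e^{-\kappa n}\ge e^{-T/\ell}/\Gamma(\kappa).
\]
The terms with $n>N-2$ add up to at most $e^{-\kappa(N-2)}$, by Eq.~(\ref{mprop}). In the stated range of $z$ this is less than half of the right side once $N$ is large. Hence some $n\le N-2$ has $\beta_{n,T}\mu^{-n}e^{-\kappa n}\ge ce^{-T/\ell}/N$.

Unfold these bridges completely in $x$ and start them at height $\frac12$. Give the first monomer the label $N-n+1$ or $N-n$, whichever has the right parity. In the second case append one monomer along $+x$. Call the resulting interval $I$, and put any strand on the remaining labels $I_-$. These chains end at height $z$, and they weigh at least
\[
e^{-C\sqrt N}S_{I_-}\,\beta_{n,T}\,\mu^{-n}e^{\Omega_I}.
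\]
On the other hand $Z_N\le2qZ_{I_-}Z_I\le e^{C\sqrt N}S_{I_-}Z_I$. Dividing and averaging with Eq.~(\ref{Fk}) gives $\rho_N(z)\ge e^{-C\sqrt N}e^{-T/\ell}$. This proves Theorem~3.

Wherever Eq.~(\ref{nu}) holds, Eqs.~(\ref{Fexp}) and (\ref{ell}) give $\ell=\chi^{-2\nu+o(1)}$. On every $\Z^d$, including $\Z^3$, Eq.~(\ref{Fseq}) gives without any assumption
\begin{equation}
\xi(\chi^2)\le\ell\le C\ln^2(1/\chi)\,\xi(\chi^2),
\end{equation}
the first inequality for all $\chi$ and the second along a sequence $\chi\to0$. So if $\xi(\eps)=\eps^{-\nu+o(1)}$, then $\liminf_{\chi\to0}\ln\ell/\ln(1/\chi)=2\nu$, and no other exponent is possible for $\ell$. On $\Z^2$, Lu~\cite[Theorem~A]{Lu} has shown that $\ln(c_n/\mu^n)$ and $\ln(\mu^n/b_n)$ are at most $\exp(C\sqrt{\ln n})$. There Eq.~(\ref{Flow}) gives $F=\chi^{2+o(1)}$, so that $\ell=\xi(\chi^2)\chi^{o(1)}$ holds without passing to a sequence.

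\medskip
In conclusion, a self-avoiding random copolymer is confined to the interface in every dimension $d\ge2$ and at every positive selectivity. The far wings of its density are exponential, with decay length exactly $\xi(\kappa)$. This length and the thickness of the layer are both $\chi^{-3/2+o(1)}$ on the honeycomb lattice, and both $\chi^{-1+o(1)}$ for $d\ge5$. The honeycomb statements rely on the preprints~\cite{OA1,OA2}, while those on $\Z^d$ do not.

Several observations of Ref.~\cite{PSB} are not proved here. Our upper bound on the radius of gyration omits an arbitrarily small fraction of the monomers. We determine neither the density in a single layer at the interface nor the crossover function at finite $\sqrt N\chi$. In three dimensions, Eq.~(\ref{nu}) and a matching lower bound on the thickness remain open.

\begin{thebibliography}{99}
\bibitem{Garel} T. Garel, D. A. Huse, S. Leibler and H. Orland, Europhys. Lett. {\bf 8}, 9 (1989).
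\bibitem{SD} J.-U. Sommer and M. Daoud, Europhys. Lett. {\bf 32}, 407 (1995).
\bibitem{PSB} G. Peng, J.-U. Sommer and A. Blumen, \emph{Monte Carlo simulations of random copolymers at a selective interface}, Phys. Rev. E {\bf 53}, 5509 (1996).
\bibitem{Sinai} Ya. G. Sinai, Theory Probab. Appl. {\bf 38}, 382 (1993).
\bibitem{AZ} S. Albeverio and X. Y. Zhou, J. Stat. Phys. {\bf 83}, 573 (1996).
\bibitem{Biskup} M. Biskup and F. den Hollander, Ann. Appl. Probab. {\bf 9}, 668 (1999).
\bibitem{GT} G. Giacomin and F. L. Toninelli, ALEA {\bf 1}, 149 (2006), arXiv:math/0510047.
\bibitem{MRT} A. Maritan, M. P. Riva and A. Trovato, J. Phys. A {\bf 32}, L275 (1999), arXiv:cond-mat/9901292.
\bibitem{MCW} R. Martin, M. S. Causo and S. G. Whittington, J. Phys. A {\bf 33}, 7903 (2000).
\bibitem{MW} N. Madras and S. G. Whittington, J. Phys. A {\bf 36}, 923 (2003).
\bibitem{MS} N. Madras and G. Slade, \emph{The Self-Avoiding Walk} (Birkh\"auser, Boston, 1993).
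\bibitem{HS} T. Hara and G. Slade, Commun. Math. Phys. {\bf 147}, 101 (1992).
\bibitem{OA2} OpenAI, \emph{Renewal and changes of law for critical honeycomb walks}, preprint, github.com/openai/math (26 September 2026).
\bibitem{OA1} OpenAI, \emph{Mass and covering exponents for fixed-length honeycomb walks}, preprint, github.com/openai/math (26 September 2026).
\bibitem{HW} J. M. Hammersley and D. J. A. Welsh, Quart. J. Math. Oxford {\bf 13}, 108 (1962).
\bibitem{dBE} N. G. de Bruijn and P. Erd\H{o}s, Indag. Math. {\bf 14}, 152 (1952).
\bibitem{McD} C. McDiarmid, in \emph{Surveys in Combinatorics} (Cambridge University Press, 1989), p.~148.
\bibitem{BdH} E. Bolthausen and F. den Hollander, Ann. Probab. {\bf 25}, 1334 (1997).
\bibitem{Kesten} H. Kesten, J. Math. Phys. {\bf 4}, 960 (1963).
\bibitem{Lu} Z. Lu, \emph{Counting and displacement of square-lattice self-avoiding walks}, arXiv:2612.12470 (2026).
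\end{thebibliography}
\end{document}
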